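\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ER}{\operatorname{ER}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
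\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\ppi}{\boldsymbol{\pi}}

\DontPrintSemicolon
\SetFuncSty{textsc}
\SetKwProg{Pro}{Procedure}{}{}
\SetKwFunction{Initialize}{Initialize}
\SetKwFunction{Update}{Update}

\title{Fully Dynamic Effective Resistances on Expanders\\ by Running Walks Backward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng, Sachdeva, Yang, and Zhao showed that in a fully dynamic unweighted graph with spectral gap at least $\gamma$, $(1\pm\eps)$-approximate effective resistances can be queried in $O(1)$ expected time, at an expected cost of $O(\gamma^{-4}\eps^{-2}\log n\log^4(n/\eps))$ per update.
We give a simpler, self-contained proof in which no walk is stored or resampled.
Each step of our walks permutes the cells of the adjacency arrays, so the walks affected by an update are found by running backward from the modified cells.
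The proof also improves $\log(n/\eps)$ to $\log(2/\eps)$.

Separately, we give short proofs of their lower and upper bounds for directed graphs.
\end{abstract}

\section{Introduction}

Expander decompositions reduce many dynamic graph problems to instances that expand at all times~\cite{SW19,GRST21}, so it is useful to know what can be maintained on an expander.
Effective resistance is a natural test case.
On general graphs, the known fully dynamic $(1\pm\eps)$-approximations spend polynomial time per operation~\cite{DGGP19,CGHPS20}.
On a static expander, it is enough to count how often short random walks from the two query vertices visit those vertices~\cite{PLYG21}, and Li and Sachdeva~\cite{LS23} turned such counts into a table that answers every query with four lookups.

Peng, Sachdeva, Yang, and Zhao~\cite[Theorem~3.1]{PSYZ26} recently made this table fully dynamic.
Like earlier work on PageRank~\cite{BCG10,JLMOS24} and vertex sparsifiers~\cite{DGGP19}, they store the walks and repair them by resampling.
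Their data structure keeps the walks through every vertex and edge in incidence lists, and uses subset sampling to choose the walks to divert onto a new edge.
Two coupling arguments, one for insertions and one for deletions, show that the repaired walks have the right law.
A congestion lemma bounds the number of repairs, and the accuracy of the table is quoted from~\cite{LS23}.

In this paper we prove their theorem without these ingredients (Theorem~\ref{thm:main}).
Our data structure consists of the graph, a short list of random words that never changes, and the table.
The whole proof, including the accuracy of the table, is in Section~\ref{sec:undir}.
Beyond linear algebra and hashing, it uses only Hoeffding's inequality and the commute time identity.

The same paper proves a conditional lower bound for fast-mixing directed graphs, and upper bounds when the stationary distribution is also nearly uniform.
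We give short proofs of these in Sections~\ref{sec:hard} and~\ref{sec:dir}.
The main theorem does not depend on them.

\subsection{Overview}

We let a walk move between \emph{ports}, the cells of the adjacency arrays.
In one step it crosses the edge in its current port, and then moves $r$ cells cyclically along the array in which it has arrived.
When $r$ is random, this is a step of a random walk on the vertices.
When $r$ is fixed, it is a permutation of the ports.

Now start one walk from every vertex, and give all of them the same shifts $r_0,r_1,\ldots$.
At most one of these walks is at a given port at a given time, and we find its starting vertex by undoing the steps.
This one observation does the work of both the incidence lists and the congestion lemma.
After an update we rerun the walks found in this way with the same shifts.
The table is then exactly the one we would get by running all walks on the current arrays, so there is no coupling to analyze.
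Walks from different vertices are dependent, unlike those of~\cite{PSYZ26}.
This is harmless, because each table entry involves only one starting vertex.

The one point needing care is that a cyclic shift depends on the length of the array.
We therefore pad the arrays with empty cells, and double or halve them at random thresholds.
Empty cells act as self-loops: they leave the Laplacian unchanged, and they make the walk lazy.

The tools are borrowed.
The step rule and its reversibility are those of Kouck\'y's exploration sequences~\cite{Kou02}; see also rotation maps~\cite{RVW02} and the back-traceable random routes of SybilGuard~\cite{YKGF06}.
Randomized resizing comes from history-independent data structures~\cite{NT01,HHMPR05}.
Rerunning part of a computation with its old random bits is a standard way to make it dynamic~\cite{ABHVW04}.
The estimator is that of~\cite{PLYG21,LS23}, with array lengths in place of degrees.
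Our contribution is to use reversibility to maintain the table.

\section{Preliminaries}

Until the end of Section~\ref{sec:undir}, $G$ is a connected, unweighted, undirected graph on a fixed set $V$ of $n\ge2$ vertices.
It has $m$ edges, and parallel edges are allowed.
We write $\AA$ for its adjacency matrix, $\DD=\operatorname{diag}(d_v)$ for its degree matrix, and $\LL=\DD-\AA$.
The eigenvalues of $\NN=\DD^{-1/2}\LL\DD^{-1/2}$ lie in $[0,2]$, and $G$ is a \emph{$\gamma$-expander} if the second smallest is at least $\gamma$.
The effective resistance $\ER(u,v)$ is $\bb^\top\xx$, where $\bb=\ee_u-\ee_v$ and $\xx$ is any solution of $\LL\xx=\bb$.

\begin{fact}[Commute time identity~\cite{CRRST96}]\label{fact:commute}
The commute time between $u$ and $v$ is $2m\ER(u,v)$.
\end{fact}

\begin{fact}[Hoeffding's inequality~\cite{Hoe63}]\label{fact:hoeffding}
If $X$ is the average of $s$ independent random variables with values in $[0,\ell]$, then $\Pr[|X-\E X|\ge\eta]\le2\exp(-2s\eta^2/\ell^2)$.
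\end{fact}

As in~\cite{PSYZ26}, the updates are chosen independently of the algorithm's random bits, and a hash table operation takes $O(1)$ expected time.
In particular, an edge to be deleted can be located in this time.
Array indices and counters fit in a machine word.

\section{Dynamic Effective Resistances without Resampling}\label{sec:undir}

The following is Theorem~3.1 of~\cite{PSYZ26}, with $\log(2/\eps)$ in place of $\log(n/\eps)$.

\begin{theorem}[Effective resistances on dynamic expanders]\label{thm:main}
Let $0<\eps\le1$, and let $G$ be an unweighted undirected graph that remains a $\gamma$-expander under edge insertions and deletions.
With preprocessing time and space $O(m+n\gamma^{-3}\eps^{-2}\log n\log^3\frac2\eps)$, one can process each update in expected time $O(\gamma^{-4}\eps^{-2}\log n\log^4\frac2\eps)$, and answer each effective resistance or commute time query in expected time $O(1)$.
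At any given time, the answers for all pairs are within a factor $1\pm\eps$ with probability at least $1-n^{-a}$, where $a>0$ is any desired constant.
\end{theorem}

The update bound is not amortized, and a union bound extends the guarantee to any polynomial number of updates.
We first maintain the visit counts of short walks in an arbitrary connected graph, and then read resistances from them when the graph is an expander.

\subsection{Fully Dynamic Reversible Walks}

\paragraph{Ports.}
For each $k\ge0$, draw a \emph{threshold} $T_k$ uniformly from $\{2^k,\ldots,2^{k+1}-1\}$; only logarithmically many are ever needed.
A vertex $v$ with $T_k\le d_v<T_{k+1}$ has an adjacency array of \emph{capacity} $c_v=2^{k+3}$.
Since $2^k\le d_v<2^{k+2}$,
\begin{equation}\label{eq:capacity}
 2d_v\le c_v\le 8d_v .
\end{equation}
The \emph{ports} of $v$ are the pairs $(v,i)$ with $0\le i<c_v$.
The edges at $v$ occupy the first $d_v$ ports, and the rest are empty.
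Each port $x$ stores a \emph{partner} $\tau(x)$: the two ports of an edge are partners, and an empty port is its own partner.

\paragraph{Walks.}
For an integer $r$, define the step
\[
 \sigma_r(x)=\bigl(w,\,(i+r)\bmod c_w\bigr),\qquad\text{where }(w,i)=\tau(x).
\]
This is a permutation of the ports, with inverse $(w,i)\mapsto\tau(w,(i-r)\bmod c_w)$.
Both directions take $O(1)$ time.
Given parameters $\ell$ and $s$, draw independent uniform machine words $r_{j,t}$ for $j\in[s]$ and $0\le t<\ell$.
For $u\in V$ and $j\in[s]$, the walk $W_{u,j}$ is the sequence of ports
\[
 x_0=(u,\,r_{j,0}\bmod c_u),\qquad x_t=\sigma_{r_{j,t}}(x_{t-1})\quad(1\le t<\ell).
\]
Let $H(u,v)$ be the total number of visits of $W_{u,1},\ldots,W_{u,s}$ to ports of $v$.
We keep the nonzero entries of $H$ in a hash table, and do not keep the walks.

\paragraph{Updates.}
The arrays are edited in the usual way.
At each endpoint, an inserted edge takes the first empty port, and a deleted edge is replaced by the last edge of the array.
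If a capacity changes, that array is copied to one of the new length.
Call a port of the old graph \emph{dirty} if the update changes its partner, or if the port or its partner belongs to a vertex whose capacity changes.
Algorithm~\ref{alg:main} reruns the walks that meet a dirty port.

\begin{algorithm}[ht]
\caption{Dynamic visit counts}\label{alg:main}
\Pro{\Initialize{$G,\ell,s$}}{
  Draw the thresholds and the words $r_{j,t}$, and build the arrays\;
  Run every walk $W_{u,j}$ and add its visits to $H$\;
}
\Pro{\Update{$e$}}{
  $S\gets\emptyset$\;
  \For{each dirty port $x$, each $j\in[s]$, and each $0\le t<\ell$}{
    $u\gets$ the vertex of the port $\sigma_{r_{j,1}}^{-1}\circ\cdots\circ\sigma_{r_{j,t}}^{-1}(x)$\;
    $S\gets S\cup\{(u,j)\}$\;
  }
  For each $(u,j)\in S$, run $W_{u,j}$ and subtract its visits from $H$\;
  Insert or delete $e$ in the arrays\;
  For each $(u,j)\in S$, run $W_{u,j}$ and add its visits to $H$\;
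}
\end{algorithm}

\begin{lemma}[Dynamic visit counts]\label{lem:dynamic}
Algorithm~\ref{alg:main} maintains $H$ exactly, in $O(s\ell^2)$ expected time per update.
Its preprocessing time and space are $O(m+ns\ell)$.
\end{lemma}

\begin{proof}
There are $O(m)$ ports and $ns\ell$ visits, which gives the preprocessing and space bounds.

If an old walk $W_{u,j}$ is at a dirty port at time $t$, then undoing $t$ steps leads to a port of $u$, so $(u,j)\in S$.
If it meets no dirty port, then all the partners and capacities it reads are unchanged, and so is the walk.
Hence $H$ is correct after the update.

Let $B$ be the set of dirty ports.
Listing $B$ and editing the arrays take $O(|B|)$ time.
We run $|B|s\ell$ walks backward and at most twice as many forward, in $O(|B|s\ell^2)$ expected time.
It remains to bound $\E|B|$.
An update inserts, deletes, or moves at most three edges, and only their six ports can change partners.
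When a degree moves between $d-1$ and $d$, the capacity changes only if $d$ is a threshold.
This has probability at most $2/d$, and by~\eqref{eq:capacity} it makes at most $16d$ ports dirty.
There are two endpoints, so $\E|B|\le6+2\cdot32$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\CC=\operatorname{diag}(c_v)$.
Leaving a vertex through a uniformly random port has transition matrix $\PP=\II-\LL\CC^{-1}$, since it leads from $v$ to $w\ne v$ with probability $\AA_{wv}/c_v$.
Put $\hh_u=\sum_{t<\ell}\PP^t\ee_u$ and
\begin{equation}\label{eq:estimator}
 R_\ell(u,v)=\frac{\hh_u(u)-\hh_v(u)}{c_u}+\frac{\hh_v(v)-\hh_u(v)}{c_v}.
\end{equation}
The usual eigenvalue expansion gives both estimates that we need.

\begin{lemma}[Truncation]\label{lem:truncation}
For distinct vertices $u,v$ of a $\gamma$-expander,
\[
 \ER(u,v)\ge\frac1{c_u}+\frac1{c_v}
 \qquad\text{and}\qquad
 |R_\ell(u,v)-\ER(u,v)|\le e^{-\gamma\ell/8}\ER(u,v).
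\]
\end{lemma}

\begin{proof}
Let $\KK=\CC^{-1/2}\LL\CC^{-1/2}$.
By~\eqref{eq:capacity}, the quotient $\xx^\top\LL\xx/\xx^\top\CC\xx$ is between $\frac18$ and $\frac12$ times $\xx^\top\LL\xx/\xx^\top\DD\xx$.
By the min--max principle, the nonzero eigenvalues $\lambda_2,\ldots,\lambda_n$ of $\KK$ therefore lie in $[\gamma/8,1]$.

Let $\bb=\ee_u-\ee_v$.
The vector $\yy=\CC^{-1/2}\bb$ is orthogonal to $\CC^{1/2}\vone$, which spans the kernel of $\KK$.
Let $\alpha_2,\ldots,\alpha_n$ be its coordinates along orthonormal eigenvectors for $\lambda_2,\ldots,\lambda_n$.
Since $\CC^{-1/2}\KK^\dagger\yy$ solves $\LL\xx=\bb$, and $\CC^{-1}\PP^t=\CC^{-1/2}(\II-\KK)^t\CC^{-1/2}$,
\[
 \ER(u,v)=\sum_i\frac{\alpha_i^2}{\lambda_i},
 \qquad
 R_\ell(u,v)=\sum_{t<\ell}\bb^\top\CC^{-1}\PP^t\bb
 =\sum_i\frac{\alpha_i^2}{\lambda_i}\bigl(1-(1-\lambda_i)^\ell\bigr).
\]
The first sum is at least $\|\yy\|_2^2=1/c_u+1/c_v$, and $0\le(1-\lambda_i)^\ell\le e^{-\gamma\ell/8}$.
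\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with
\[
 \ell=\lceil8\gamma^{-1}\ln(2/\eps)\rceil,
 \qquad
 s=\lceil8(a+3)\ell^2\eps^{-2}\ln n\rceil .
\]
Lemma~\ref{lem:dynamic} gives the stated update time, preprocessing time, and space.
To answer a query, evaluate~\eqref{eq:estimator} with each $\hh_p(q)$ replaced by $H(p,q)/s$.
This takes four lookups.
For the commute time, multiply by $2m$ (Fact~\ref{fact:commute}).

Fix a time and condition on the thresholds.
The arrays are now fixed, and the words $r_{j,t}$ are still independent and uniform.
The vertex of $W_{u,j}$ at step $t$ is determined by $r_{j,0},\ldots,r_{j,t-1}$.
Given these words, the shift $r_{j,t}$ puts the walk at a uniformly random port of that vertex, because capacities are powers of two.
The vertices of $W_{u,j}$ thus form a Markov chain with transition matrix $\PP$ started at $u$.
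Different values of $j$ use different words.
So $H(u,v)/s$ is an average of $s$ independent variables in $[0,\ell]$, each with mean $\hh_u(v)$.

By Fact~\ref{fact:hoeffding}, all $n^2$ of these averages are within $\eps/4$ of their means, except with probability $2n^2\exp(-s\eps^2/(8\ell^2))\le n^{-a}$.
When they are, Lemma~\ref{lem:truncation} bounds the error for every pair $u\ne v$ by
\[
 \frac\eps2\Bigl(\frac1{c_u}+\frac1{c_v}\Bigr)+\frac\eps2\ER(u,v)\le\eps\ER(u,v).\qedhere
\]
\end{proof}

\section{Conditional Hardness from Distances}\label{sec:hard}

For a directed multigraph on $n$ vertices, let $\QQ$ be the transition matrix of the walk that stays put with probability $1/2$ and otherwise follows a uniform out-edge.
Following~\cite{PSYZ26}, a strongly connected graph with stationary distribution $\ppi$ is \emph{$\kappa$-mixing} if $\|\QQ^\kappa\ee_u-\ppi\|_\infty\le n^{-10}$ for all $u$.
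The OMv conjecture~\cite{HKNS15} says that for no constant $\eta>0$ can a $p\times p$ Boolean matrix be multiplied by $p$ vectors, arriving online, in total time $O(p^{3-\eta})$ with success probability $2/3$.
The next statement implies~\cite[Theorem~4.1]{PSYZ26}.

\begin{theorem}[Hardness of stationary queries]\label{thm:hard}
Let $\delta>0$ be a constant, and consider fully dynamic $O(\log n)$-mixing directed multigraphs with out-degrees at most four.
Under the OMv conjecture, one cannot estimate a queried entry of $\ppi$ within a factor $2$, with probability $2/3$, using polynomial preprocessing time and $O(n^{1/2-\delta})$ amortized time per update and query.
\end{theorem}

We keep the out-trees, reset edges, and matrix blocks of~\cite{PSYZ26}.
The following lemma replaces their calculation of stationary masses, and lets us drop their in-trees and auxiliary tree.

\begin{lemma}[Stationary mass and distance]\label{lem:reset}
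Suppose that every vertex is reachable from $z$, all out-degrees are at most four, and every vertex other than $z$ has two edges to $z$.
Then the graph is $O(\log n)$-mixing, and $4^{-k}/3\le\ppi_v\le2^{1-k}$ for every $v$ at distance $k\ge1$ from $z$.
\end{lemma}

\begin{proof}
A lazy step from any vertex ends at $z$ with probability at least $1/4$.
So any two walks can be coupled to meet within $t$ steps with probability at least $1-(3/4)^t$, which gives the mixing bound.
Now consider the non-lazy walk, for which $\ppi$ is also stationary.
We have $\ppi_z\ge(1-\ppi_z)/2$, and following a shortest path gives $\ppi_v\ge4^{-k}\ppi_z\ge4^{-k}/3$.
A stationary walk that is at $v$ at time $k$ must avoid $z$ at times $1,\ldots,k$, which has probability at most $2^{1-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $q=2^h\ge2$, $\MM\in\{0,1\}^{q\times q}$, and $\vv\in\{0,1\}^q$.
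Take a complete binary out-tree with root $z$ and leaves $a_1,\ldots,a_q$.
Join each $a_j$ to a new vertex $b_j$ by a directed path of length $2h+8$, and also by an edge if $\vv_j=1$.
Make $b_j$ the root of a complete binary out-tree with $q$ leaves.
For each nonzero row $i$ add a vertex $y_i$, with an edge from the $i$th leaf below $b_j$ whenever $\MM_{ij}=1$.
Finally, give each vertex other than $z$ two edges to $z$.

This graph has $\Theta(q^2)$ vertices and satisfies the hypotheses of Lemma~\ref{lem:reset} for every $\vv$.
If the Boolean product $[\MM\vv]_i$ is $1$, then $y_i$ is at distance $2h+2$, so $\ppi_{y_i}\ge1/(48q^4)$.
Otherwise it is at distance $4h+9$, so $\ppi_{y_i}\le1/(256q^4)$.
An estimate within a factor $2$ separates these cases.
Hence each new product $\MM\vv$ costs at most $q$ updates and $q$ queries.

Suppose the data structure exists.
We may assume that $\delta\le1/2$ and that it preprocesses this graph in time $O(q^c)$ with $c\ge2$.
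Cut a $p\times p$ matrix, padded with zeros, into blocks of side $q=\Theta(p^{1/(2c)})$.
Use $O(\log p)$ independent copies for each block, take medians, and combine the block products by OR.
All answers are correct with probability at least $2/3$, and the total time is
\[
 \tO\bigl((p/q)^2\,(q^c+p\cdot q\cdot q^{1-2\delta})\bigr)=\tO\bigl(p^{5/2}+p^{3-\delta/c}\bigr).
\]
This contradicts the conjecture.
\end{proof}

\section{Dynamic \texorpdfstring{$\kappa$}{kappa}-Uniform Graphs without Resampling}\label{sec:dir}

A $\kappa$-mixing graph is \emph{$\kappa$-uniform} if $1/(\kappa n)\le\ppi_v\le\kappa/n$ for all $v$~\cite{PSYZ26}.
Our reversible step is not available here, so we keep lists of visits.
Resampling is still unnecessary.
The congestion bound and the estimators below follow~\cite{PSYZ26}; the simplification is in the update rule.
The result implies their Theorems~5.1 and~5.2.

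\begin{theorem}[Stationary and commute time queries]\label{thm:dir}
Let $0<\eps<1/2$ and $\Lambda=\log(\kappa n/\eps)/\log n$.
On a fully dynamic $\kappa$-uniform graph, the following can be queried in $O(1)$ expected time, within a factor $1\pm\eps$ with high probability:
\begin{enumerate}
\item entries of $\ppi$, with expected update time $O(\kappa^5\Lambda^2\eps^{-2}\log n)$, and preprocessing time and space $O(m+n\kappa^2\Lambda\eps^{-2}\log n)$;
\item commute times, with expected update time $O(\kappa^6\Lambda^4\eps^{-2}\log n)$, and preprocessing time and space $O(m+n\kappa^3\Lambda^3\eps^{-2}\log n)$.
\end{enumerate}
\end{theorem}

We use two classical identities for the non-lazy walk~\cite[Chapter~2]{AF02}.
The mean return time to $u$ is $1/\ppi_u$.
With $\gv=\sum_{t\ge0}\QQ^t(\ee_u-\ee_v)$, the mean hitting times from $v$ to $u$ and from $u$ to $v$ are $\gv(u)/(2\ppi_u)$ and $-\gv(v)/(2\ppi_v)$.
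In this section, a random real number is drawn and stored at unit cost.

\begin{proof}
Start $s$ walks of $\ell-1$ steps from each vertex.
Give every step of every walk its own uniform $r\in[0,1)$, fixed forever.
At $v$, the step follows the out-edge with index $\lfloor2d_vr\rfloor$ if this is less than the out-degree $d_v$, and stays put otherwise.
At any given time these are independent walks with transition matrix $\QQ$.
Keep the visit counts $H$, the number of walks ending at each vertex, and a list of the walks visiting each vertex.
After an update, rerun all walks that visit the tail of the edge.
Since $\QQ^t\vone\le\kappa n\QQ^t\ppi\le\kappa^2\vone$, their expected number is at most $\kappa^2s\ell$.
So an update takes $O(\kappa^2s\ell^2)$ expected time, and preprocessing time and space are $O(m+ns\ell)$.

On vectors with sum zero, $\QQ^\kappa$ multiplies the $1$-norm by at most $n^{-9}$.
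For a suitable $\ell=\Theta(\kappa\Lambda)$ and every $u$, this gives
\begin{equation}\label{eq:tail}
 \sum_{t\ge\ell-1}\|\QQ^t\ee_u-\ppi\|_1\le4\kappa n^{-9\lfloor(\ell-1)/\kappa\rfloor}\le\frac{\eps}{\kappa n}.
\end{equation}
The number of walks ending at $v$ is therefore a sum of independent indicators with mean $(1\pm\eps)ns\ppi_v\ge s/(2\kappa)$.
By the Chernoff bound, $s=\Theta(\kappa\eps^{-2}\log n)$ gives every $\ppi_v$ within a factor $1\pm O(\eps)$.

For commute times, increase $s$ to $\Theta(\ell^2\eps^{-2}\log n)$.
By Fact~\ref{fact:hoeffding} and~\eqref{eq:tail}, with high probability $(H(u,w)-H(v,w))/s=\gv(w)\pm O(\eps)$ for all $u,v,w$.
Substitute these estimates and those for $\ppi$ into the two hitting times, which are nonnegative and add up to the commute time $C_{uv}$.
The error is $O(\eps)(C_{uv}+1/\ppi_u+1/\ppi_v)$.
For $u\ne v$ this is $O(\eps)C_{uv}$, because a commute from either vertex includes a return to it.
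Rescaling $\eps$ proves both parts.
\end{proof}

\end{document}
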